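# Analytic ring structures on the real numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which decay conditions on measures define analytic ring structures on ℝ, in the sense of Clausen and Scholze. We show that every analytic ring structure on ℝ has a universal map to one of these. This identifies the final analytic ring structure on ℝ: its free modules consist of the measures $\sum x_n\delta_{s_n}$ with $\sum |x_n|(\log n)^a<\infty$ for all $a$. We also classify the structures of the same shape as the liquid ones that sum the geometric series. There are $2^{2^{\aleph_0}}$ of them between any two liquid structures. The proofs work directly over ℝ and do not use the liquid theorem, which they contain as a special case.

## 1. Introduction

### 1.1 The problem and previous results

We use light condensed sets and the definition of analytic rings in [OR]. An *analytic ring structure* $\mathcal A$ on the condensed ring ℝ is a full subcategory $D(\mathcal A)\subset D(\mathbb R)$ of *complete* objects. It must contain ℝ and be closed under limits, colimits and all $R\underline{\mathrm{Hom}}(M,-)$, and its completion functor must preserve connective objects.

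Write $\mathcal A[S]$ for the completion of $\mathbb R[S]$. Write $\mathcal A\le\mathcal A'$ if $D(\mathcal A')\subset D(\mathcal A)$, that is, if the identity is a map of analytic rings $\mathcal A\to\mathcal A'$.

Ong and Ribeiro [OR] proved that the category $\mathsf{AnRing}$ is presentable and hence has all limits; see also [BHK]. These results do not say which analytic rings there are, or what their limits look like. Over ℝ, the following was known.

- Radon measures do not define an analytic ring, and neither do $\ell^p$-measures for a fixed $p\le1$. The obstruction is Ribe's extension ([R], [CM, Lecture VII], [AG, Lecture V]).
- For $0<p\le1$, the spaces $\mathcal M_{<p}(S)$ of measures that are $\ell^q$ for some $q<p$ define the *liquid* structure $\mathbb R_{<p}$ [AG, Theorem 6.5]. Clausen and Scholze prove this by way of arithmetic Laurent series rings. The core of their proof was verified in the Liquid Tensor Experiment.
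- Further structures, such as the gaseous one, can be defined by imposing summability conditions on null sequences ([AS], [RC, §4]). This method does not in general describe the free modules.

To my knowledge there was no criterion for a theory of measures to be analytic, and it was not known whether $\mathbb R_{<1}$ is the largest structure.

### 1.2 New results

A *compactum* is a compact metrizable space. Let $\mathrm{Rad}(Y)$ be the condensed space of signed Radon measures on a compactum $Y$, the union of its weak\* compact balls. For real $r>0$ define the *tail*
$$t_r(\mu)=\inf\{\,|\mu|(Y\setminus F): F\subset Y,\ \#F<r\,\}.$$

A *rate* is a nonincreasing function $\tau:\{1,2,\dots\}\to[0,\infty)$. We put $\tau(r)=\tau(\lceil r\rceil)$ for real $r>0$, and write $\mu\prec\tau$ if $t_r(\mu)\le\tau(r)$ for all $r$.

A *rate ideal* is a set $\mathcal T$ of rates that contains the finitely supported ones and is closed under sums, passage to smaller rates, and the dilation $\tau\mapsto\tau(\cdot/2)$. It defines a condensed vector space
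$$\mathcal M_{\mathcal T}(Y)=\bigcup_{\tau\in\mathcal T}\mathcal M(Y)_\tau,\qquad \mathcal M(Y)_\tau=\{\mu\in\mathrm{Rad}(Y):\mu\prec\tau\}.$$

**Definition.** A rate ideal $\mathcal T$ is a *scale* if for each $\tau\in\mathcal T$ there is $\tau'\in\mathcal T$ such that, for all integers $m,n,k\ge1$,
$$\text{(A)}\ \ \tau(m)\tau(n)\le\tau'(mn),\qquad \text{(B)}\ \ \tau(mn)\le\tau'(m)\tau'(n),\qquad \text{(C)}\ \ k\,\tau(2^k)\le\tau'(k2^k).$$

**Theorem 1 (criterion).** *Let $\mathcal T$ be a rate ideal. There is an analytic ring structure $\mathbb R_{\mathcal T}$ on ℝ for which $\mathbb R[S]\to\mathcal M_{\mathcal T}(S)$ is the completion, for all profinite $S$, if and only if $\mathcal T$ is a scale.*

The next two theorems concern all structures, with no assumption on their free modules.

**Theorem 2 (the scale of a structure).** *Every analytic ring structure $\mathcal A$ on ℝ has a scale $\mathcal T(\mathcal A)$ such that, for all scales $\mathcal T$,*
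$$\mathcal A\le\mathbb R_{\mathcal T}\iff\mathcal T(\mathcal A)\subset\mathcal T.$$
*Moreover $\mathcal T(\mathbb R_{\mathcal T})=\mathcal T$.*

**Theorem 3 (the final structure).** *The rates with $\tau(n)=O((\log n)^{-a})$ for every $a$ form a scale $\mathcal T_{\log}$. The associated structure $\mathbb R_{\log}$ satisfies $\mathcal A\le\mathbb R_{\log}$ for every analytic ring structure $\mathcal A$ on ℝ. It is strictly larger than $\mathbb R_{<1}$.*

Thus $D(\mathbb R_{\log})$ is the smallest possible category of complete real vector spaces. Its generators are the spaces of measures $\sum x_n\delta_{s_n}$ with $\sum|x_n|(\log n)^a<\infty$ for all $a$.

A *gauge* is a subfunctor $\mathsf K$ of the functor $I\mapsto\mathbb R[I]$ on finite sets, with every $\mathsf K(I)$ compact. For $S=\varprojlim S_i$ put $\mathsf K(S)=\varprojlim\mathsf K(S_i)\subset\mathrm{Rad}(S)$. Call $\mathcal A$ *standard* if the completion of $\mathbb R[S]$ is $\bigcup_{\mathsf K}\mathsf K(S)$, for a directed family of gauges independent of $S$. This is the form in which the liquid structures are defined.

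**Theorem 4 (classification).** *The standard structures for which $\sum_j2^{-j}\delta_j$ lies in $\mathcal A[\mathbb N\cup\{\infty\}]$ are exactly the $\mathbb R_{\mathcal T}$, for scales $\mathcal T$ containing the rate $2^{-n}$.*

**Corollary 5.** *Let $0<p<1$.*

1. *The limit $\mathbb R_{p+}=\varprojlim_{q>p}\mathbb R_{<q}$ in $\mathsf{AnRing}$ has free modules $\bigcap_{q>p}\mathcal M_{<q}(S)$.*
2. *There are $2^{2^{\aleph_0}}$ pairwise incomparable standard structures between $\mathbb R_{<p}$ and $\mathbb R_{p+}$.*

Outside the setting of Theorem 4, I do not classify the structures having a given scale.

### 1.3 Method and credit

The measures in $\mathcal M_{\mathcal T}$ are atomic when $\mathcal T$ is a scale. This reduces the derived completion of $\mathcal M_{\mathcal T}(S)$ to a question about bounded sets, in which discontinuous choices are allowed. We fill each cycle separately, using a binary tree adapted to that cycle. For the converse, we test one universal relation against nonlinear truncation maps.

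Several ingredients have predecessors. Dyadic splitting is Kalton's method for $\mathrm{Ext}^1$ [K]. The free space on a homogeneous set is familiar from the theory of twisted sums; compare [CC]. Functorial homotopies between $(f+g)_*$ and $f_*+g_*$ are central in [AG]. Our truncation maps are variants of the quasilinear maps of [R], [KP] and [JRW].

### 1.4 Standard facts used

Quasiseparated (qs) condensed sets are filtered unions of compacta along closed embeddings, and surjections of compacta are epimorphisms ([AG, Lecture I], [RC, §2]). A *compact subset* of a qs condensed set means a quasicompact subobject.

The homology objects of a complete complex are complete [RC, Proposition 4.1.8]. Hence complete modules in degree zero are closed under kernels, images, colimits and $\underline{\mathrm{Hom}}(M,-)$. Their inclusion into all modules has a left adjoint $L_0$, the $H_0$ of completion.

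## 2. Tail estimates

We regard a summable family on any set as an atomic measure. Tails are monotone in $|x|$ and do not increase under pushforward. For countable sums,
$$t_{\sum r_j}\Big(\sum x_j\Big)\le\sum t_{r_j}(x_j).\tag{2.1}$$
If $x_\alpha$ are the restrictions of $x$ to the parts of a partition, then for integers $m,n\ge1$,
$$t_m\big((t_n(x_\alpha))_\alpha\big)\le t_{mn}(x).\tag{2.2}$$
Indeed, if $\#F<mn$, then fewer than $m$ parts contain at least $n$ points of $F$. On each other part, $t_n(x_\alpha)$ is at most the mass of $x_\alpha$ outside $F$.

In §§2–4 we fix a scale $\mathcal T$. By monotonicity, (A) holds for all real $m,n>0$. Put $\lg r=1+\log_2r$.

**Lemma 2.1.** *For $\tau\in\mathcal T$ and an integer $a\ge1$, there is $\rho\in\mathcal T$ with $b\,\tau(r)\le\rho(br)$ whenever $r\ge1$ and $0<b\le(\lg r)^a$. In particular $\mathcal T\subset\mathcal T_{\log}$.*

*Proof.* It suffices to treat $b=(\lg r)^a$. For $r\ge2$ and $k=\lfloor\log_2r\rfloor$, condition (C) gives
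$$(\lg r)\,\tau(r)\le3k\,\tau(2^k)\le3\tau'(k2^k)\le3\tau'(r\lg r/6).$$
Adding a finitely supported rate handles $r<2$. This proves the case $a=1$. The general case follows by iteration, since $\lg r\le\lg(br)$ for $b\ge1$. ∎

Put $b_j=(j+1)^2$ for $j\ge0$. Since $\sum1/b_j<2$, applying (2.1) with $r_j=r/b_j$ gives
$$b_j\,t_r(y_j)\le\rho(b_jr)\ \text{ for all }j,r\quad\Longrightarrow\quad\sum_jy_j\prec2\rho(\cdot/2).\tag{2.3}$$
By Lemma 2.1 and (B), for each $\tau\in\mathcal T$ there is $\rho\in\mathcal T$ with
$$b_j\,\tau(m2^j)\le\rho(b_jm)\,\rho(2^j)\qquad\text{for all integers }m\ge1,\ j\ge0.\tag{2.4}$$

Order the nonzero terms of a summable family by decreasing absolute value. Its *$j$-th block* consists of the terms of rank $2^j\le n<2^{j+1}$. If $x\prec\tau$, this block has mass at most $\tau(2^j)$.

**Lemma 2.2.** *For each $\tau\in\mathcal T$ there is $\sigma\in\mathcal T$ with the following properties.*

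(a) *If $c\prec\tau$ and $x_\alpha\prec\tau$ for all $\alpha$, then $(c_\alpha x_\alpha(i))_{\alpha,i}\prec\sigma$.*

(b) *If $x\prec\tau$, then any family obtained by repeating the term of rank $n$ at most $\lg n$ times is $\prec\sigma$.*

(c) *If $x\prec\tau$ is partitioned into pieces $x_\alpha$, there are $d_\alpha\ge0$ with $d\prec\sigma$ and $x_\alpha\prec d_\alpha\sigma$.*

*Proof.* (a) Let $y_j$ be the part of the family where $\alpha$ lies in the $j$-th block of $c$. By (2.1), $t_r(y_j)\le\tau(2^j)\tau(r/2^j)$. Lemma 2.1 and (A) give $\rho_1,\rho\in\mathcal T$ with
$$b_jt_r(y_j)\le\rho_1(b_j2^j)\,\tau(r/2^j)\le\rho(b_jr).$$
Apply (2.3).

(b) Let $y_j$ be the repeated $j$-th block. It has at most $(j+1)2^j$ terms, so $t_r(y_j)=0$ for $r>(j+1)2^j$. For the other $r$, Lemma 2.1 gives
$$b_jt_r(y_j)\le(j+1)^3\tau(2^j)\le\rho\big((j+1)^32^j\big)\le\rho(b_jr).$$
Apply (2.3).

(c) Take $\rho$ as in (2.4) and put $y_j(\alpha)=t_{2^j}(x_\alpha)/\rho(2^j)$. If the denominator vanishes, so does the numerator, and we put $y_j=0$. By (2.2) and (2.4), $b_jt_r(y_j)\le\rho(b_jr)$. Hence $d=\sum_jy_j\prec2\rho(\cdot/2)$. For $2^j\le n<2^{j+1}$ we have
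$$t_n(x_\alpha)\le d_\alpha\rho(2^j)\le d_\alpha\rho(n/2).\qquad∎$$

**Proposition 2.3 (adapted trees).** *For each $\tau\in\mathcal T$ there is $\sigma\in\mathcal T$ with the following property. Let $c\prec\tau$, and let $x_\alpha\prec\tau$ be families on a set $X$. Then there are subsets $X_u,P_u\subset X$ for integers $u\ge1$, and numbers $d_{\alpha,u}\ge0$, such that:*

- *$X_u=P_u\sqcup X_{2u}\sqcup X_{2u+1}$ and $\#P_u\le1$;*
- *every $c_\alpha x_\alpha$ is supported in $X_1$;*
- *$(d_{\alpha,u})_{\alpha,u}\prec\sigma$ and $c_\alpha x_\alpha|_{X_u}\prec d_{\alpha,u}\,\sigma$.*

*Proof.* List the nonzero numbers $c_\alpha x_\alpha(i)$ by decreasing absolute value. Number the points $i$ that occur in order of first appearance. Let $P_u$ consist of the point numbered $u$, if there is one. Let $X_u$ be the union of the $P_v$ over $u$ and its descendants $v$, in the binary tree where $u$ has children $2u$ and $2u+1$.

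The term of rank $n$ sits at a point numbered at most $n$. That point lies in at most $\lg n$ of the sets $X_u$. By Lemma 2.2(a) and (b), the family
$$(c_\alpha x_\alpha(i))_{\alpha,\,u,\,i\in X_u}$$
is $\prec$ a member of $\mathcal T$ depending only on $\tau$. Partition it according to $(\alpha,u)$ and apply Lemma 2.2(c). ∎

## 3. A resolution theorem for bornological spaces

### 3.1 Flat spaces

A *bornological space* here is a real vector space with a family of bounded sets. This family contains the points and is closed under subsets, finite unions, sums, and multiplication by bounded sets of scalars. We require a bounded set to meet each line in a bounded subset in the usual sense.

A complex of bounded linear maps is *boundedly exact* if every bounded set of cycles lies in the image of a bounded set.

For a set $X$ we use two such spaces.

- The *basic* space $\mathbb R\langle X\rangle$ consists of the finitely supported families. A subset is bounded if its norms and the sizes of its supports are bounded.
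- Its *completion* $\mathcal M\langle X\rangle$ consists of the families that are $\prec\tau$ for some $\tau\in\mathcal T$. A subset is bounded if one $\tau$ works for all its elements.

A bounded linear map from $\mathbb R\langle X\rangle$ is the same as a map from $X$ with bounded image. By Lemma 2.2(a), a bounded linear map $\mathbb R\langle X\rangle\to\mathcal M\langle X'\rangle$ extends by summation to a bounded map on $\mathcal M\langle X\rangle$. These extensions respect composition, by absolute convergence.

Call $F$ *flat* if it is a directed union of basic spaces $\mathbb R\langle X_i\rangle$ along bounded inclusions that remain injective on completions, and its bounded sets are those bounded in some member. Put $\widehat F=\bigcup_i\mathcal M\langle X_i\rangle$. This is functorial for bounded linear maps.

**Lemma 3.1.** *Let $V\to\mathcal M\langle X\rangle$ be a bounded linear map, and let $F_\bullet\to V\to0$ be a boundedly exact resolution by flat spaces. Whether $\widehat F_\bullet\to\mathcal M\langle X\rangle\to0$ is boundedly exact does not depend on the resolution.*

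*Proof.* Consider the basic spaces on sets of size at most $\kappa$, where $\kappa$ exceeds the sizes of all spaces involved. Let $\mathcal B$ be the abelian category of additive presheaves on them. A bornological space $W$ defines $\mathrm{Hom}(-,W)\in\mathcal B$, and bounded exactness is exactness in $\mathcal B$.

Basic spaces are compact projective generators of $\mathcal B$, and flat spaces are filtered colimits of them. Completion extends to a colimit-preserving functor $\Phi:\mathcal B\to\mathcal B$, with $\Phi F=\widehat F$ for flat $F$. Its higher left derived functors commute with filtered colimits, so they vanish on flat spaces. Thus $H_i(\widehat F_\bullet)=L_i\Phi(V)$. The map $\Phi V\to\mathcal M\langle X\rangle$ given by summation is also independent of the resolution. ∎

### 3.2 A homogeneous resolution

For a bornological space $W$, let $G(W)$ be the direct sum of all lines $E\subset W$. Write $[w]$ for $w$ placed in the summand of its line, and put $[0]=0$. Then $[\lambda w]=\lambda[w]$ for all real $\lambda$, and linear maps from $G(W)$ are the same as homogeneous maps from $W$. A subset of $G(W)$ is bounded if it consists of sums of boundedly many $[w]$, with $w$ in a bounded set.

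The space $G(W)$ is flat. Indeed, let $B\subset W$ be bounded. For each line $E$ meeting $B\setminus\{0\}$, choose $e_E\in B\cap E$ with $B\cap E\subset[-2,2]e_E$. The basic spaces on the sets $\{[e_E]\}$, for varying $B$, exhibit $G(W)$ as flat.

Its completion is the subspace of $\prod_EE$ formed by the sums $\sum_\alpha c_\alpha[w_\alpha]$, with $c\prec\tau$ and $w_\alpha\in B$ for some $\tau\in\mathcal T$ and some bounded $B$. These sums converge absolutely in each coordinate. Fixing $\tau$ and $B$ gives a cofinal family of bounded sets.

For a bornological space $V$ define
$$Z_{-1}=V,\qquad R_n=G(Z_{n-1}),\qquad \partial[z]=z,\qquad Z_n=\ker(\partial:R_n\to Z_{n-1}).$$
Give $Z_n$ the induced bounded sets. Then $R_\bullet\to V$ is a boundedly exact flat resolution. It is functorial in $V$, and we write $f_*$ for the map induced by $f$.

For $A\subset V$ and $m\ge1$, define subsets recursively as follows. Put $Z_{-1}(A,m)=A$. Let $R_n(A,m)$ consist of the sums of at most $m$ elements $[z]$ with $z\in Z_{n-1}(A,m)$. Put $Z_n(A,m)=Z_n\cap R_n(A,m)$. Induction on $n$ shows:

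- the sets $R_n(A,m)$, with $A$ bounded, are cofinal among the bounded subsets of $R_n$;
- $\lambda R_n(A,m)=R_n(\lambda A,m)$, and $f_*R_n(A,m)\subset R_n(fA,m)$;
- each element of $Z_{n-1}(A,m)$ lies in $Z_{n-1}(A_0,m)$ for some $A_0\subset A$ with $\#A_0\le m^n$.

**Lemma 3.2.** *Let $f=f_1+f_2+f_3$, where the $f_i$ are bounded endomorphisms of $V$. Put $\Delta=f_*-\sum_if_{i*}$. There are bounded linear maps $H_n:R_n\to R_{n+1}$, with $H_{-1}=0$ on $V$, such that $\partial H+H\partial=\Delta$. If $A'=-A'$ contains $fA$ and all $f_iA$, then*
$$H_nR_n(A,m)\subset R_{n+1}(A',m+4n+4).$$

*Proof.* For $z\in Z_{n-1}$ put
$$H_n[z]=\big[\,\Delta[z]-H_{n-1}z\,\big].$$
By induction $\partial H_{n-1}z=\Delta z$, so the inner expression lies in $Z_n$. The formula is homogeneous in $z$, so it defines a linear map, and it gives the homotopy identity. The bound follows by induction, because $\Delta[z]$ is a sum of four brackets. ∎

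### 3.3 The resolution theorem

Let $X=T\times S$ be a product of sets. Let $B(\tau,m)$ be the set of families $v\prec\tau$ on $X$ that are supported over at most $m$ points of $T$. Let $V\subset\mathcal M\langle X\rangle$ be the union of the $B(\tau,m)$ for $\tau\in\mathcal T$ and $m\ge1$, with these as cofinal bounded sets. If $T$ is a point, then $V=\mathcal M\langle S\rangle$.

**Theorem 3.3.** *For every boundedly exact flat resolution $F_\bullet\to V$, the complex $\widehat F_\bullet\to\mathcal M\langle X\rangle\to0$ is boundedly exact.*

*Proof.* By Lemma 3.1 we may use $R_\bullet$. The last map has the bounded section $v\mapsto\sum_xv(x)[\delta_x]$.

Fix $n\ge0$ and a bounded set of cycles in $\widehat R_n$. There are $\tau$ and $m$ such that each of these cycles has the form
$$z=\sum_\alpha c_\alpha[z_\alpha],\qquad c\prec\tau,\quad z_\alpha\in Z_{n-1}(A_\alpha,m),\quad A_\alpha\subset B(\tau,m),\quad\#A_\alpha\le m^n.$$

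*The tree.* Put $x_\alpha=\sum_{v\in A_\alpha}|v|$, so that $x_\alpha\prec m^n\tau(\cdot/m^n)$. Apply Proposition 2.3 to $c$ and the $x_\alpha$. The tree depends on $z$, but $\sigma$ depends only on $\tau,m,n$.

Let $\pi_u$ and $p_u$ be the endomorphisms of $V$ given by restriction to $X_u$ and $P_u$. Let $H^u$ be the homotopy of Lemma 3.2 for the decomposition
$$\pi_u=p_u+\pi_{2u}+\pi_{2u+1}.$$
Each of these four maps sends $c_\alpha A_\alpha$ into $d_{\alpha,u}B(\sigma,m)$. By homogeneity,
$$c_\alpha H^u[z_\alpha]\in d_{\alpha,u}\,R_{n+1}\big(B(\sigma,m),m+4n+4\big),\qquad c_\alpha\pi_{u*}[z_\alpha]\in d_{\alpha,u}\,R_n\big(B(\sigma,m),m\big).\tag{3.1}$$
Since $d\prec\sigma$, the element
$$h=\sum_{\alpha,u}c_\alpha H^u[z_\alpha]$$
lies in a bounded subset of $\widehat R_{n+1}$ that depends only on $\tau,m,n$. It remains to prove $\partial h=z$.

*The terms $p_{u*}z$ vanish.* The map $p_u$ factors through a space $W$ of dimension at most one. For such a space $G(W)=W$, so its resolution vanishes in positive degrees. This settles $n\ge1$. If $n=0$ and $P_u=\{x\}$, then $p_{u*}z=\big(\sum_\alpha c_\alpha z_\alpha(x)\big)[\delta_x]$, which is zero because $z$ is a cycle.

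*Telescoping.* For fixed $u$, the homotopy identity passes to completions. Since $z$ is a cycle, it gives
$$\sum_\alpha c_\alpha\partial H^u[z_\alpha]=\pi_{u*}z-(\pi_{2u})_*z-(\pi_{2u+1})_*z.$$
Now sum over $u$. By (3.1), all sums converge absolutely in each coordinate. The right side therefore telescopes, and $\partial h=\pi_{1*}z$. Finally $\pi_1$ fixes $A_\alpha$ pointwise whenever $c_\alpha\ne0$, so $\pi_{1*}z=z$. ∎

## 4. Construction of the analytic rings

We prove the "if" part of Theorem 1. Write $\mathcal M=\mathcal M_{\mathcal T}$.

**Spaces of measures.** For every rate $\tau$, the set $\mathcal M(Y)_\tau$ is weak\* compact. Indeed, inside the ball of radius $\tau(1)$, the condition $t_n(\mu)\le\tau(n)$ says that $\mu$ lies in the sum of two compact sets. One is the ball of radius $\tau(n)$. The other consists of the measures of norm at most $\tau(1)$ supported on fewer than $n$ points.

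Rates in $\mathcal T$ tend to zero, so $\mathcal M(Y)$ consists of atomic measures. For a qs condensed set $Z$, put $\mathcal M(Z)=\bigcup\mathcal M(Y)$, the union over compact $Y\subset Z$.

A qs module has an underlying bornological space: its bounded sets are the subsets of compact subsets. Since surjections of compacta are epimorphisms, *a complex of qs modules is exact if and only if it is boundedly exact*.

**Lemma 4.1.** *For compacta $T$ and $S$, the map $\mathbb R[T]\otimes_{\mathbb R}\mathcal M(S)\to\mathcal M(T\times S)$ is injective. The underlying bornological space of its source is the space $V$ of §3.3.*

*Proof.* We argue as in [AG, Proposition 2.1]. Locally, a section is a finite sum $\sum_{i\le m}[y_i]\otimes\mu_i$, where $y_i\in T$ and $\mu_i\in\mathcal M(S)_\tau$ depend continuously on a profinite parameter. Suppose that it maps to zero.

For each partition of $\{1,\dots,m\}$, consider the closed set of parameters at which, on every part, the $y_i$ agree and the $\mu_i$ sum to zero. These finitely many sets cover the parameter space, and the section vanishes on each. This proves injectivity.

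The image is the union of the images of the compacta $(T\times\mathcal M(S)_\tau)^m$. This gives the second assertion. ∎

Take $S$ to be a point. It follows that for qs $Z$ the module $\mathbb R[Z]$ is qs. Its bornological space is flat, with completion the bornological space of $\mathcal M(Z)$.

A continuous map $Y\to\mathcal M(Y')_\tau$ induces, by integration, a weak\* continuous map $\mathrm{Rad}(Y)\to\mathrm{Rad}(Y')$. By Lemma 2.2(a), this sends $\mathcal M(Y)$ into $\mathcal M(Y')$. Hence $\mathbb R[Z]\mapsto\mathcal M(Z)$ is an additive functor on the full subcategory $\mathcal F$ of free modules on qs sets. It preserves direct sums, and on underlying spaces it is the completion of §3.

**The derived functor.** This functor preserves acyclic complexes concentrated in homological degrees $\ge0$. To see this, apply Lemma 3.1 with $V=0$ and $X=\emptyset$, comparing with the zero resolution.

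Every condensed module is a quotient of an object of $\mathcal F$. So $D^-(\mathbb R)$ is the Verdier quotient of right-bounded complexes in $\mathcal F$ by the acyclic ones. Termwise completion therefore defines an exact endofunctor $L$ of this stable ∞-category, with a natural map $\eta:\mathrm{id}\to L$, and $L\mathbb R[Z]=\mathcal M(Z)$.

The functor $L$ preserves connective objects and their direct sums, hence all their colimits. So it extends, together with $\eta$, to a colimit-preserving endofunctor of the stabilization $D(\mathbb R)$.

**The key computation.** Let $S,T$ be profinite and put $V=\mathbb R[T]\otimes\mathcal M(S)$. This is also the derived tensor product, since free modules are flat. Resolve $V$ by $F_0=\mathbb R[V]$, then by the free module on the kernel, and so on. All these objects are qs. By Theorem 3.3, integration gives an equivalence
$$\epsilon:L\big(\mathbb R[T]\otimes\mathcal M(S)\big)\xrightarrow{\ \sim\ }\mathcal M(T\times S).$$
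The composite of $\epsilon$ with $L(\mathbb R[T]\otimes\eta_{\mathbb R[S]})$ is the identity. When $T$ is a point, so is the composite of $\epsilon$ with $\eta_{\mathcal M(S)}$.

The modules $\mathbb R[S]$ generate $D(\mathbb R)$ under colimits and shifts. Consequently
$$\eta_{LN}\quad\text{and}\quad L(M\otimes\eta_N)\quad\text{are equivalences for all }M,N\in D(\mathbb R).\tag{4.1}$$

**The axioms.** By (4.1), both $\eta L$ and $L\eta$ are equivalences, so $L$ is a localization [HTT, Proposition 5.2.7.4]. Let $D(\mathbb R_{\mathcal T})$ be its image. It is closed under limits, and it is closed under colimits because $L$ preserves them. It contains $\mathbb R=\mathcal M(*)$, and $L$ preserves connective objects.

If $N'$ is complete, then (4.1) shows that $R\underline{\mathrm{Hom}}(M,N')$ is local for every $\eta_N$. Hence it is complete. This constructs $\mathbb R_{\mathcal T}$. ∎

Sections 2–4 never use metrizability. They apply equally to $\kappa$-condensed sets for an uncountable strong limit cardinal $\kappa$.

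## 5. The scale of an arbitrary structure

Let $\mathcal A$ be any analytic ring structure on ℝ.

### 5.1 Measures attached to a structure

We have $\mathrm{Rad}(Y)=\underline{\mathrm{Hom}}_{\mathbb R}(C(Y),\mathbb R)$, because the $T$-points of both sides are the bounded operators $C(Y)\to C(T)$. So $\mathrm{Rad}(Y)$ is complete. Put
$$N(Y)=\mathrm{im}\big(L_0\mathbb R[Y]\to\mathrm{Rad}(Y)\big).$$
This is the smallest complete submodule of $\mathrm{Rad}(Y)$ through which the Dirac map $\iota:Y\to\mathrm{Rad}(Y)$ factors. It is qs. Minimality has two consequences.

1. Integration of any map $f:W\to N(Y)$ from a compactum sends $N(W)$ into $N(Y)$.
2. The map $(w,\mu)\mapsto\delta_w\otimes\mu$ sends $W\times N(Y)$ into $N(W\times Y)$. For this, apply minimality to the preimage in $\mathrm{Rad}(Y)$ of $\underline{\mathrm{Hom}}(\mathbb R[W],N(W\times Y))$.

Combining them, each $f:W\to N(Y)$ gives a map
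$$N(W)\to N(W\times Y),\qquad c\mapsto c\ltimes f=\int_W\delta_w\otimes f(w)\,dc(w).\tag{5.1}$$

For compact $K\subset N(Y)$ put $\tau_K(n)=\sup_{\mu\in K}t_n(\mu)$. **Define $\mathcal T(\mathcal A)$ to be the set of rates dominated by some $\tau_K$.** It suffices here to use profinite $Y$, since a surjection $S\to Y$ induces an epimorphism $N(S)\to N(Y)$.

### 5.2 The universal relation

For $w=(x,x',\lambda)\in N(Y)^2\times\mathbb R$, write $x''=x+\lambda x'$.

**Lemma 5.1.** *Let $K\subset N(Y)$ be compact. There are compact subsets $W\subset N(Y)^2\times\mathbb R$ and $C\subset N(W)$ such that each $\mu\in K$ satisfies*
$$\delta_\mu-\iota_*\mu=\int_W\big(\delta_{x''}-\delta_x-\lambda\delta_{x'}\big)\,dc(w)$$
*for some $c\in C$. This is an identity of Radon measures on the compact set $K'\subset N(Y)$ that is the union of $K$, $\iota(Y)$ and the images of $W$ under $x,x',x''$.*

*Proof.* Put $V=N(Y)$. Apply $L_0$ to the presentation of $V$ with generators $[x]$ and relations $[x'']-[x]-\lambda[x']$. This gives an exact sequence
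$$L_0\mathbb R[V^2\times\mathbb R]\to L_0\mathbb R[V]\to V\to0.$$
On a profinite cover of $K$, lift the tautological section $\mu$ to a section $\tilde\mu$ of $L_0\mathbb R[Y]$. Then $[\mu]-\iota_*\tilde\mu$ maps to zero in $V$. After a further cover it comes from the left term. By quasicompactness it comes from $L_0\mathbb R[W]$ for some compact $W$.

Now map to Radon measures, and let $C$ be the image of the cover in $N(W)$. The maps involved are compatible with integration, by the universal property of $L_0$. ∎

For a function $\Omega$ on $K'$, put $d\Omega(w)=\Omega(x'')-\Omega(x)-\lambda\Omega(x')$. If $\Omega$ is bounded, Borel, and zero on Dirac measures, Lemma 5.1 gives
$$\Omega(\mu)=\int_Wd\Omega(w)\,dc(w).\tag{5.2}$$

**Lemma 5.2.** *Every measure in $N(Y)$ is atomic.*

*Proof.* Fix a Borel set $U\subset Y$. Let $\Omega(x)$ be the value on $U$ of the nonatomic part of $x$. This function is linear, bounded on $K'$, and zero on Dirac measures. If it is Borel, then (5.2) gives $\Omega(\mu)=0$, which proves the lemma.

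Each function $x\mapsto x(E)$, with $E$ Borel, is Borel by the monotone class theorem. Choose finite Borel partitions $\mathcal P_i$ of $Y$ with mesh tending to zero. Put $\varphi_\varepsilon(s)=\mathrm{sgn}(s)\max(|s|-\varepsilon,0)$. Then
$$\lim_{i\to\infty}\sum_{E\in\mathcal P_i}\varphi_\varepsilon\big(x(E\cap U)\big)=\sum_{y\in U}\varphi_\varepsilon\big(x(\{y\})\big).$$
Indeed, after the finitely many atoms of size at least $\varepsilon$ are removed, every set of sufficiently small diameter has $|x|$-mass less than $\varepsilon$. Letting $\varepsilon=1/k\to0$ shows that the atomic part of $x(U)$ is a Borel function of $x$. So $\Omega$ is Borel. ∎

In particular the measure $c\in N(W)$ is atomic. So (5.2) holds, as an absolutely convergent sum, for *every* bounded Banach-valued function $\Omega$ vanishing on Dirac measures.

**Proposition 5.3.** *$\mathcal T(\mathcal A)$ is a scale.*

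*Proof.* Finite spaces $Y$ give the finitely supported rates. Disjoint unions and scalar multiples give closure under sums. Fix a compact $K\subset N(Y)$.

*Condition (A).* By consequence 2 above and (5.1), the measures $\delta_\nu\otimes\mu\otimes\nu$, for $\mu,\nu\in K$, form a compact subset of $N(K\times Y\times Y)$. By (2.2),
$$t_m(\mu)\,t_n(\nu)\le t_{mn}(\mu\otimes\nu).$$
This proves (A). Applying (A) to $\tau+1_{[1,2]}$, with $m=2$, gives closure under dilation. So $\mathcal T(\mathcal A)$ is a rate ideal.

For the other two conditions, take $W,C,K'$ from Lemma 5.1. Let $\Lambda\ge1$ bound $|\lambda|$ on $W$. For $n\ge2$, let $Q_nx$ be $x$ with its $n-1$ largest atoms deleted, ties being broken arbitrarily. Then $Q_n$ vanishes on Dirac measures, and
$$\|Q_nx\|_1=t_n(x),\qquad\|Q_nx\|_\infty=x_n^*,$$
where $x_n^*$ is the $n$-th largest absolute value of an atom. Since the identity map is linear, $dQ_n(w)$ has at most $3(n-1)$ atoms.

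*Condition (B).* By (5.2),
$$\mu=(\mu-Q_n\mu)+\sum_wc(w)\,dQ_n(w).$$
The first term and the $m-1$ summands with largest $|c(w)|$ have together fewer than $3mn$ atoms. Hence
$$\tau_K(3mn)\le3\Lambda\,\tau_C(m)\,\tau_{K'}(n)\qquad(m\ge1,\ n\ge2).$$
For $M\ge3$ we have $\lfloor M/3\rfloor\ge M/6$. So (B) holds for $\tau_K$ with
$$\tau'=3\Lambda\,\tau_C(\cdot/6)+\tau_{K'}+\tau_K+1_{[1,2]}.$$
The last two terms cover the cases in which one argument is at most $2$.

*Condition (C).* For $k\ge1$, apply (5.2) to
$$\Omega(x)=(Q_2x,Q_4x,\dots,Q_{2^k}x)\in\ell^1(Y\times\{1,\dots,k\}).$$
Each component satisfies $t_{2^k}(Q_{2^j}\mu)\ge t_{2^{k+1}}(\mu)$. By (2.2), with $m=\lceil k/2\rceil$ and $n=2^k$,
$$t_{k2^{k-1}}(\Omega(\mu))\ge\tfrac k2\,t_{2^{k+1}}(\mu).\tag{5.3}$$

We now bound these tails from above, independently of $k$. Put $a_w(n)=x_n^*+(x')_n^*+(x'')_n^*$. The measure $dQ_{2^j}(w)$ has fewer than $6\cdot2^{j-1}$ atoms, each of size at most $\Lambda a_w(2^j)$. Assign them, at most six each, to the integers $n\in(2^{j-1},2^j]$. An atom assigned to $n$ has size at most $\Lambda a_w(n)$.

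It follows that $\Omega(\mu)=\sum_wc(w)\,d\Omega(w)$ is a pushforward of a family dominated by six copies of $(\Lambda|c(w)|a_w(n))_{w,n}$. The family $(|c(w)|a_w(n))_{w,n}$ is a sum of rearrangements of $|c\ltimes x|$, $|c\ltimes x'|$ and $|c\ltimes x''|$. By (5.1), the measures $c\ltimes x$, $c\ltimes x'$ and $c\ltimes x''$, for $c\in C$, lie in one compact set $K''\subset N(W\times Y)$. So (2.1) gives
$$t_{18r}(\Omega(\mu))\le18\Lambda\,\tau_{K''}(r).$$
Combine this with (5.3) and put $l=k+1\le2k$. We obtain
$$l\,\tau_K(2^l)\le72\Lambda\,\tau_{K''}(l2^l/144)\qquad(l\ge2).$$
A finitely supported rate handles $l=1$. ∎

### 5.3 Proofs of Theorems 1 and 2

Suppose that $\mathcal A[S]=\mathcal M_{\mathcal T}(S)$ for a rate ideal $\mathcal T$. Then $N(S)=\mathcal M_{\mathcal T}(S)$, so $\mathcal T(\mathcal A)\subset\mathcal T$.

For the reverse inclusion, let $\tau\in\mathcal T$. On a fixed infinite $S$, let $\mu_n$ have $2n$ atoms of size $\tau(n)/n$. Then $\mu_n\prec2\tau(\cdot/2)$ and $t_n(\mu_n)\ge\tau(n)$. Hence $\tau\in\mathcal T(\mathcal A)$.

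So $\mathcal T=\mathcal T(\mathcal A)$, which is a scale by Proposition 5.3. This finishes Theorem 1 and shows that $\mathcal T(\mathbb R_{\mathcal T})=\mathcal T$.

Now let $\mathcal A$ be arbitrary and let $\mathcal T$ be a scale. If $\mathcal A\le\mathbb R_{\mathcal T}$, then $\mathcal M_{\mathcal T}(S)$ is $\mathcal A$-complete. It therefore contains $N(S)$, and $\mathcal T(\mathcal A)\subset\mathcal T$.

Conversely, suppose that $\mathcal T(\mathcal A)\subset\mathcal T$. Then $N(T)\subset\mathcal M_{\mathcal T}(T)$ for all profinite $T$. So every map $f:T\to\mathcal M_{\mathcal T}(S)$ extends by integration to a map $N(T)\to\mathcal M_{\mathcal T}(S)$. Thus $\mathcal M_{\mathcal T}(S)$ is the image of the map of $\mathcal A$-complete modules
$$\bigoplus_{(T,f)}N(T)\to\mathrm{Rad}(S),$$
and is $\mathcal A$-complete. These modules generate $D(\mathbb R_{\mathcal T})$ under colimits and shifts, so $\mathcal A\le\mathbb R_{\mathcal T}$. ∎

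## 6. Proof of Theorem 4

Every $\mathbb R_{\mathcal T}$ is standard, because $\mathcal M(S)_\tau=\varprojlim\mathcal M(S_i)_\tau$. For the nontrivial inclusion, take the $S_i$ to be quotients of $S$, lift the measures on them along sections $S_i\to S$, and pass to the weak\* limit. Also, $\sum2^{-j}\delta_j$ belongs to $\mathcal M_{\mathcal T}(\mathbb N\cup\{\infty\})$ exactly when $2^{-n}\in\mathcal T$.

Conversely, let $\mathcal A$ be as in the theorem and put $\mathcal T=\mathcal T(\mathcal A)$. Then $\mathcal A[S]=N(S)\subset\mathcal M_{\mathcal T}(S)$. Call a set of measures *small* if it lies in a compact subset of $N(S)$. We must show that $\mathcal M(S)_\tau$ is small for each $\tau\in\mathcal T$.

**Step 1.** *Let $\mathsf K$ be one of the gauges, let $S'$ be profinite, and let $B$ be small. Then the set of all sums $\sum_y\mu(y)\nu_y$, with $\mu\in\mathsf K(S')$ and arbitrary $\nu_y\in B$, is small.*

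We may assume that $B$ is compact. Choose a profinite cover $T\to B$, and lift $y\mapsto\nu_y$ to a map of sets $f:S'\to T$. The measure $\mu$ is atomic, and $f$ agrees with a continuous map on any given finite set. Since $\mathsf K(T)$ is closed, it follows that $f_*\mu\in\mathsf K(T)$. So the sum lies in the compact image of $\mathsf K(T)$ under integration.

**Step 2.** *For $\tau\in\mathcal T$, let $B_\tau$ consist of the measures that, for some $n$, are supported on at most $n$ points and have norm at most $\tau(n)$. Then $B_\tau$ is small.*

Since $5\tau(\cdot/4)\in\mathcal T$, there is one set $\mathsf K(S')$ with the following property: whenever $\tau(n)>0$, it contains a measure $\mu$ with $t_{4n}(\mu)>4\tau(n)$.

Put $\theta=\tau(n)/n$. Some finite subsum of $\sum_y\min(|\mu(y)|,\theta)$ is at least $4n\theta$. To see this, use the $4n$ largest atoms if $\mu^*_{4n}\ge\theta$, and the tail otherwise. Group these terms greedily into groups with sums in $[\theta,2\theta)$. This gives disjoint sets $F_1,\dots,F_{2n}$ with $|\mu|(F_i)\ge\theta$.

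A measure on at most $n$ points, of norm at most $n\theta$, can be written as $\sum_{i\le2n}\lambda_i\delta_{s_i}$ with $|\lambda_i|\le\theta$. This equals $\sum_y\mu(y)\nu_y$, where
$$\nu_y=\mathrm{sgn}(\mu(y))\,\frac{\lambda_i}{|\mu|(F_i)}\,\delta_{s_i}\quad\text{for }y\in F_i,$$
and $\nu_y=0$ elsewhere. Apply Step 1 with $B=[-1,1]\cdot\iota(S)$.

**Step 3.** *For $\rho\in\mathcal T$, the measure $\gamma_\rho=\sum_{i\ge1}\rho(i)\,i^{-2}\delta_i$ lies in $N(\mathbb N\cup\{\infty\})$.*

Its part on $[2^j,2^{j+1})$ lies in $2^{-j}B_\rho$. Apply Step 1 to $\mu=\sum2^{-j}\delta_j$.

**Step 4.** Let $\tau\in\mathcal T$ and take $\rho$ from (2.4). If $x\prec\tau$, its $j$-th block has at most $2^j$ atoms, and has mass at most
$$\tau(2^j)\le\rho(j+1)\,(j+1)^{-2}\,\rho(2^j).$$
So this block lies in $\rho(j+1)(j+1)^{-2}B_\rho$. Step 1, applied to $\gamma_\rho$, shows that $\mathcal M(S)_\tau$ is small.

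Thus $\mathcal A$ and $\mathbb R_{\mathcal T}$ have the same generators, and they coincide. ∎

## 7. Examples and the remaining proofs

### 7.1 Liquid structures

Let $\mathcal T_{<p}$ consist of the rates that are $O(n^{-\beta})$ for some $\beta>1/p-1$. Conditions (A) and (B) are immediate, and (C) holds with a slightly smaller $\beta$.

For $q<1$, an $\ell^q$ bound gives $x_n^*=O(n^{-1/q})$ and hence $t_n(x)=O(n^{1-1/q})$. Conversely, $t_n(x)=O(n^{-\beta})$ gives $x^*_{2n}=O(n^{-1-\beta})$, hence an $\ell^q$ bound for every $q>1/(1+\beta)$. So $\mathcal M_{\mathcal T_{<p}}=\mathcal M_{<p}$, and Theorem 1 recovers [AG, Theorem 6.5].

### 7.2 Proof of Theorem 3

Let $\mathcal T\subset\mathcal T_{\log}$ be a rate ideal that is closed under $\tau\mapsto\sqrt\tau$ and $\tau\mapsto\tau(\sqrt{\cdot}\,)$. Then $\mathcal T$ is a scale, because
$$\tau(m)\tau(n)\le\tau(1)\,\tau(\sqrt{mn}),\qquad\tau(mn)\le\sqrt{\tau(m)}\sqrt{\tau(n)},\qquad k\,\tau(2^k)\le C\,\tau\big(\sqrt{k2^k}\big)^{1/2}.$$
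The last inequality holds because $k\sqrt{\tau(2^k)}$ is bounded.

This applies to $\mathcal T_{\log}$ itself. By Lemma 2.1 it is the largest scale, so Theorem 2 gives $\mathcal A\le\mathbb R_{\log}$ for every $\mathcal A$. The rate $\exp(-\sqrt{\log n})$ lies in $\mathcal T_{\log}$ but not in $\mathcal T_{<1}$. ∎

The same test applies to the rapidly decreasing rates, and to the rates that are $O(\exp(-n^\varepsilon))$ for some $\varepsilon>0$.

### 7.3 Proof of Corollary 5

Put $\beta=1/p-1>0$. Let $\Psi$ be a set of nondecreasing functions $\psi\ge1$ on the positive integers with $\psi(n)=n^{o(1)}$. Assume that $\Psi$ contains $\lg$ and the constants $\ge1$, and is closed under products and under $\psi(n)\mapsto\psi(n^2)$. Let $\mathcal T_\Psi$ consist of the rates dominated by $n^{-\beta}\psi(n)$ for some $\psi\in\Psi$.

The least nonincreasing majorant of $n^{-\beta}\psi(n)$ is $O(n^{-\beta}\psi(n^2))$, as one sees by treating the arguments below and above $n^2$ separately. So this majorant belongs to $\mathcal T_\Psi$. Conditions (A), (B) and (C) now follow from
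$$\psi(m)\psi(n)\le\psi(mn)^2,\qquad\psi(mn)\le\psi(m^2)\psi(n^2),\qquad k\le\lg(k2^k).$$
Thus $\mathcal T_\Psi$ is a scale. It contains $\mathcal T_{<p}$ and is contained in $\mathcal T_{p+}=\bigcap_{q>p}\mathcal T_{<q}$. The largest choice of $\Psi$ gives $\mathcal T_{p+}$ itself.

**(1)** The limit $\mathcal A$ exists by [OR]. The forgetful functor to condensed rings preserves limits, since the trivial analytic structure is a left adjoint. So $\mathcal A$ is a structure on ℝ, and it is the greatest lower bound of the $\mathbb R_{<q}$ for $q>p$.

By Theorem 2, $\mathcal T(\mathcal A)\subset\mathcal T_{p+}$, so $\mathcal A\le\mathbb R_{\mathcal T_{p+}}$. The latter is also a lower bound, so the two are equal. Its free modules are the stated intersections.

**(2)** Let $n_1=2$ and $n_{i+1}=2^{n_i}$. For a nonprincipal ultrafilter $\mathcal U$ on the indices $i$, let $\Psi_{\mathcal U}$ consist of the nondecreasing functions $\psi\ge1$ with $\psi(n)=n^{o(1)}$ that satisfy the following condition: for every integer $a\ge1$ there is $b$ with
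$$\{\,i:\psi(n_i^a)\le(\lg n_i)^b\,\}\in\mathcal U.$$
This set satisfies the assumptions above and is closed under passage to smaller nondecreasing functions $\ge1$.

For a set $I$ of indices, let $\psi_I(n)$ be the maximum of $1$ and the numbers $\exp\sqrt{\log n_i}$ with $i\in I$ and $n_i\le n$. Fix $a$ and $b$.

- For large $i\in I$ we have $\psi_I(n_i)>(\lg n_i)^b$.
- For large $i\notin I$ we have $\psi_I(n_i^a)\le n_{i-1}\le\lg n_i$.

So the least nonincreasing majorant of $n^{-\beta}\psi_I(n)$ lies in $\mathcal T_{\Psi_{\mathcal U}}$ exactly when $I\notin\mathcal U$. Distinct ultrafilters therefore give incomparable scales, and by Theorem 2 incomparable structures. There are $2^{2^{\aleph_0}}$ nonprincipal ultrafilters on a countably infinite set. ∎
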